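\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\title{\bf Recurrence and Local Stability of Monotone Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastically monotone Markov chains on an ordered Polish space that are recurrent but may be null recurrent. We keep one of the two inequalities in the {\em splitting} condition of Bhattacharya and Majumdar and replace the other by plain recurrence. We prove that the chain then has a $\sigma$-finite stationary measure, unique up to a factor, and obeys a local limit theorem: from any initial distribution, the law at time $n$, divided by a single number $u_n$, converges to that measure. For general null recurrent chains this is false. We assume no continuity, irreducibility, moment bound or regular variation.
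\end{abstract}

\section{Introduction}

This paper concerns a stochastically monotone Markov chain $(X_n)$ that is recurrent but may have no stationary distribution. Storage, queueing and growth models typically behave in this way on the boundary of their stability region. Their transition probabilities tend to zero on bounded sets, and the usual stability theorems do not apply. We show that, after division by one sequence of numbers, these probabilities still converge to a unique stationary regime, which is now a $\sigma$-finite measure.

Our starting point is the theorem of Bhattacharya and Majumdar \cite{BM}, which goes back to Dubins and Freedman \cite{DF} and was extended to ordered Polish spaces by Foss and Scheutzow \cite{FS}. It assumes that, for some state $c$, some $N$ and some $\ve>0$,
\begin{equation}\label{BM}
P^N(x,\{y\succeq c\})\ge\ve\quad\text{and}\quad P^N(x,\{y\preceq c\})\ge\ve\qquad\text{for all }x,
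\end{equation}
and gives convergence to a unique stationary distribution. In \cite{FS}, the uniformity is relaxed to an order-swapping condition and the finiteness of two mean return times. Kamihigashi and Stachurski \cite{KS2} have since characterised global stability by asymptotic contractivity and tightness of one trajectory. All these results concern the positive recurrent case.

We keep the first inequality in \eqref{BM}. In place of the second, we only ask that the set $C=\{y\preceq c\}$ be visited almost surely. Put $u_n=\sup_xP^n(x,C)$. Our main result, Theorem \ref{main}, says that under the completeness condition (BMC) of \cite{FS} there is a unique stationary measure $\pi$ with $\pi(C)=1$, and that
\begin{equation}\label{LLT}
\frac{\bP(X_n\in D)}{u_n}\longrightarrow\pi(D)
\end{equation}
for every initial distribution, uniformly over the decreasing sets $D$ that lie below a given point. If $\pi$ is finite, this is ordinary stability. If $\pi$ is infinite, it is a local limit theorem. For a monotone chain on $\mathbb R_+^d$ that can exceed every vector, we obtain a dichotomy: either the chain is transient, or \eqref{LLT} holds.

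A statement such as \eqref{LLT} is known as a {\em strong ratio limit property}. Ratios of time averages converge for every irreducible recurrent chain on a countable space, but ratios at a fixed time need not; see \cite{Ch}. Sufficient conditions were found for countable chains by Orey \cite{Or}, by Garsia, Orey and Rodemich \cite{GOR} and by Kingman and Orey \cite{KO}, and for Harris chains by Nummelin \cite{Nu}. These rely on an atom or a minorisation, which a monotone chain need not have.

The closest earlier work is that of Kellerer \cite{Ke}. For recurrent iterations of continuous increasing maps on a locally compact space bounded from below, he proved existence and uniqueness of a locally finite stationary measure, and ratio theorems for time averages. Results of the same type are known for critical affine recursions \cite{BBE,BPP}, for locally contractive systems \cite{PW} and for random homeomorphisms of the line \cite{BBS}. Fixed-time asymptotics have been obtained for particular models from the fluctuation theory of random walks, under moment conditions or Spitzer's condition; see \cite{LP,AGKV,PS}. To our knowledge, \eqref{LLT} is new even for one-dimensional affine recursions when such conditions are dropped. Our existence and uniqueness statements also free those of \cite{Ke} from continuity, local compactness and the representation by monotone maps.

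The material is arranged as follows. Section 2 states the conditions and collects tools. Section 3 proves that the chain forgets its initial state and small shifts of time on the scale $u_n$. Existence and uniqueness of the stationary measure are treated in Sections 4 and 5, and Section 6 contains the limit theorems. Section 7 gives applications and shows by examples that none of our three conditions can be dropped. Section 8 lists what remains open.

\section{Monotone Markov chains and one-sided splitting}

\subsection{Stochastic monotonicity}

Let $\cE$ be an {\em ordered Polish space}, that is, a Polish space with a partial order $\preceq$ whose graph is closed. All sets and functions are Borel. The words {\em increasing} and {\em decreasing} are meant in the weak sense, and they apply to a set through its indicator. For $z\in\cE$, the set $C_z=\{x:x\preceq z\}$ is closed and decreasing.

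Let $(X_n)$ be a Markov chain on $\cE$ with kernel $P$. We assume throughout that it is {\em monotone}: $Pg$ is increasing for every bounded increasing $g$. We write $\bP_x,\bE_x$ when $X_0=x$. A measure $\pi$, possibly infinite, is {\em stationary} if $\pi P=\pi$.

Fix a state $c$, and let $C=C_c$ and $\tau=\min\{n\ge1:X_n\in C\}$. We use three conditions.

\medskip\noindent
{\bf (S, one-sided splitting)} There are $N\ge1$ and $\ve\in(0,1)$ such that $P^N(x,\{y\succeq c\})\ge\ve$ for all $x\in\cE$.

\medskip\noindent
{\bf (R, recurrence)} $\bP_x(\tau<\infty)=1$ for all $x\in\cE$.

\medskip\noindent
{\bf (BMC)} Every increasing sequence in $\cE$ that is bounded above converges.

\begin{rem}\label{least}
If $\cE$ has a least element, then by monotonicity (S) only says that the chain started there can get above $c$. Condition (BMC) holds in closed subsets of $\mathbb R^d$ and of separable $L^p$ spaces, $1\le p<\infty$.
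\end{rem}

We need two known facts. The first is \cite[Lemma 1]{KK}. The second follows from \cite[Theorem 11]{St}; see also \cite{KS1}.

\begin{prp}\label{known}
On an ordered Polish space the following hold.
\begin{itemize}
\item[i)] Two finite measures that agree on all decreasing sets are equal.
\item[ii)] If probability measures $\mu,\mu'$ satisfy $|\mu(D)-\mu'(D)|\le\delta$ for all decreasing $D$, then they have a coupling $(Z,Z')$ with $\bP(Z\preceq Z')\ge1-\delta$.
\end{itemize}
\end{prp}

\subsection{Returns to $C$ and functions of bounded variation}

Let $T\phi=P(\1_{C^c}\phi)$ and $Q_k\phi=T^{k-1}P(\1_C\phi)$, so that
$$
T^k\phi(x)=\bE_x[\phi(X_k);\tau>k],\qquad Q_k\phi(x)=\bE_x[\phi(X_k);\tau=k].
$$
Under (R), $Q=\sum_{k\ge1}Q_k$ is the Markov kernel of the successive positions in $C$. Let $\nu_n$ be the restriction of $P^n(c,\cdot)$ to $C$. Decomposing according to the last visit to $C$, we get for $n\ge1$
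\begin{equation}\label{last}
P^n\phi(c)=\sum_{k=0}^n\nu_{n-k}(T^k\phi),\qquad\nu_n(\phi)=\sum_{k=1}^n\nu_{n-k}(Q_k\phi).
\end{equation}

The kernel $Q$ is in general not monotone. However, each $Q_k$ acts on differences of monotone functions, and this will be enough. Let $\cB$ be the space of functions $\phi=g-h$ with $g,h$ bounded, non-negative and increasing. Let $\|\phi\|$ be the infimum of $\sup g+\sup h$ over such representations; then $\sup|\phi|\le\|\phi\|$. Let $\cD$ be the class of decreasing functions $f$ with $0\le f\le\1_C$, and put $\overline F(k)=\bP_c(\tau>k)$.

\begin{lem}\label{bv}
\begin{itemize}
\item[i)] For $\phi\in\cB$, we have $\|T^k\phi\|\le\|\phi\|$ and $\|Q_k\phi\|\le2\|\phi\|$.
\item[ii)] For $x\in C$, we have $\bP_x(\tau>k)\le\overline F(k)$.
\item[iii)] If $\sigma$ is a finite signed measure on $C$ and $\phi\in\cB$, then $|\sigma(\phi)|\le2\|\phi\|\sup_{f\in\cD}|\sigma(f)|$.
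\end{itemize}
\end{lem}

\begin{proof}
Both $P$ and multiplication by $\1_{C^c}$ preserve non-negative increasing functions and do not raise their suprema. Together with $\1_C\phi=\phi-\1_{C^c}\phi$, this gives i). It also shows that $T^k1$ is increasing, which gives ii). If $g\ge0$ is increasing with supremum $s>0$, then $\1_Cg=s(\1_C-f)$ with $f=\1_C(1-g/s)\in\cD$. This gives iii).
\end{proof}

\section{Compressibility on the local scale}

In \cite{FS}, a chain is called compressible if $P^ng(x)-P^ng(y)\to0$ uniformly over increasing $g$ with values in $[0,1]$. When $u_n\to0$, this carries no information about the chain inside $C$. We need an error that is small compared with $u_n$.

From now on, $K$ denotes finite constants that may change from line to line. They do not depend on the times or on the test functions.

\subsection{Basic inequalities}

For a decreasing function $f$ with values in $[0,1]$, put
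$$
a_n=a_n(f)=\sup_xP^nf(x),\qquad b_n=b_n(f)=P^nf(c),\qquad n\ge0,
$$
and $a_n=b_n=1$ for $n<0$. For $f=\1_C$, we denote these sequences by $u_n$ and $w_n$. Let $G$ be a random variable with $\bP(G=jN)=\ve(1-\ve)^{j-1}$, $j\ge1$. Fix $\gamma>0$ such that $\bE e^{4\gamma G}<\infty$.

\begin{lem}\label{basic}
Assume (S). The sequence $(a_n)$ is non-increasing and, for all integers $n$,
\begin{equation}\label{gap}
0\le a_n-b_n\le\frac{a_n-a_{n+N}}{\ve},\qquad a_n\le\bE b_{n-G}.
\end{equation}
In particular,
\begin{equation}\label{sum}
\sum_{n\ge0}(a_n-b_n)\le N/\ve.
\end{equation}
Further, for all $x\in\cE$ and $n,k\ge0$,
\begin{equation}\label{below}
P^nf(x)\ge\sum_{j=1}^n\bP_x(\tau=j)\,b_{n-j},\qquad P^{k+n}f(x)\ge P^k(x,C)\,b_n.
\end{equation}
\end{lem}

\begin{proof}
For $n\ge0$, the function $P^nf$ is decreasing. It is at most $a_n$ everywhere, at most $b_n$ above $c$, and at least $b_n$ on $C$. The first bound gives $a_{n+1}\le a_n$. The first two bounds and (S) give
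$$
a_{n+N}\le(1-\ve)a_n+\ve b_n,
$$
which is trivially true for $n<0$. Rearranging and iterating this inequality yields the two parts of \eqref{gap}, and \eqref{sum} follows by telescoping. The third bound and the strong Markov property give \eqref{below}.
\end{proof}

A telescoping bound of the type \eqref{sum} also underlies the theory in \cite{Ke}. The next lemma says that $u_n$ cannot fall quickly.

\begin{lem}\label{harnack}
Assume (S) and (R). Then $u_{n-k}\le Ke^{\gamma k}u_n$ for all $n,k\ge0$. In particular, $1\le Ke^{\gamma n}u_n$.
\end{lem}

\begin{proof}
By (R), $\sum_nw_n=\infty$, so $w_l\ge e^{-\gamma l}$ for some $l\ge1$. By \eqref{below}, $w_{jl}\ge w_l^j$. Taking $j=\lceil m/l\rceil$, we obtain $u_m\ge u_{jl}\ge e^{-\gamma(m+l)}$ for all $m\ge0$.

Next, $u_n\ge u_{n-m}w_m$ for all $m\le n$. For $m\ge0$ this follows from \eqref{below}, and for $m<0$ it holds because $(u_n)$ is non-increasing. Hence, by \eqref{gap},
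$$
u_{n-k}\le\bE w_{n-k-G}\le u_n\,\bE[1/u_{k+G}]\le u_n\,e^{\gamma(k+l)}\,\bE e^{\gamma G}.\qedhere
$$
\end{proof}

\subsection{Insensitivity to the time and to the initial state}

Put
$$
\rho_n=\sup_{m\ge n}\ \sup_{f\in\cD}\ \frac{a_m(f)-a_{m+1}(f)}{u_m}.
$$

\begin{thm}\label{compress}
Assume (S) and (R). Then $\rho_n\to0$. In particular, $u_{n+1}/u_n\to1$. For $x\in C$ and $f\in\cD$,
\begin{equation}\label{local}
0\le a_n(f)-P^nf(x)\le N\rho_nu_n/\ve.
\end{equation}
If $\bE_c\tau^\alpha<\infty$ for some $\alpha\in(0,1]$, then $\rho_n=O(n^{-\alpha/2})$. If $\tau$ has an exponential moment under $\bP_c$, then $\rho_n$ decays geometrically.
\end{thm}

\begin{rem}
If $c$ is a least element, then $C=\{c\}$ is an atom and $(u_n)$ is a non-increasing renewal sequence. In that case $u_{n+1}/u_n\to1$ follows from \cite{GOR}. The idea there is that a non-increasing sequence which is an average of its own past must be nearly flat. We apply this idea to the two inequalities in Lemma \ref{basic}, which take the place of the renewal equation.
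\end{rem}

\begin{proof}[Proof of Theorem \ref{compress}]
Fix $f\in\cD$, $n>N$ and an integer $L>N$. Let $S$ be a sum of $L$ independent copies of $\tau$ under $\bP_c$, independent of $G$. Note that $L\le S<\infty$ a.s. We estimate $\bE a_{n-G}$ from both sides.

Iterating the first inequality in \eqref{below} with $x=c$ gives $b_m\ge\bE[b_{m-S};S\le m]$ for $m\ge0$. Therefore,
\begin{align*}
\bE a_{n-G}\ge\bE b_{n-G}
&\ge\bE[b_{n-G-S};\,G\le n/2,\,S\le n/2]\\
&\ge\bE[b_{n-S-G};\,S\le n/2]-\bP(G>n/2)\\
&\ge\bE[a_{n-S};\,S\le n/2]-\bP(G>n/2)\\
&\ge a_{n-L}\,\bP(S\le n/2)-\bP(G>n/2),
\end{align*}
where the third line uses \eqref{gap} conditionally on $S$. On the other hand, $\bP(G=N)=\ve$ and $a_m\le u_m$, so
$$
\bE a_{n-G}\le\ve a_{n-N}+(1-\ve)a_{n-L}+\bE[u_{n-G};G>L].
$$
Combining the two estimates and applying Lemma \ref{harnack}, we get
\begin{align*}
\ve(a_{n-L}-a_{n-N})&\le u_{n-L}\,\bP(S>n/2)+\bE[u_{n-G};G>L]+\bP(G>n/2)\\
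&\le Ku_n\big(e^{\gamma L}\bP(S>n/2)+e^{-3\gamma L}+e^{-\gamma n}\big).
\end{align*}
Put $m=n-N-1$. The left-hand side is at least $\ve(a_m-a_{m+1})$, and $u_n\le u_m$. Hence
\begin{equation}\label{rho}
\rho_m\le K\big(e^{\gamma L}\bP(S>m/2)+e^{-3\gamma L}+e^{-\gamma m}\big),
\end{equation}
with $K$ independent of $L$. Letting $m\to\infty$ and then $L\to\infty$ shows that $\rho_m\to0$. The bound \eqref{local} follows from \eqref{gap}, since $P^nf(x)\ge b_n$ on $C$.

If $\bE_c\tau^\alpha<\infty$, then $\bP(S>m/2)\le KLm^{-\alpha}$, and we take $L=N+\lceil\alpha(\log m)/(4\gamma)\rceil$ in \eqref{rho}. If $\bE_ce^{s\tau}<\infty$ for some $s>0$, then $\bP(S>m/2)\le(\bE_ce^{s\tau})^Le^{-sm/2}$, and we take $L=N+\lceil\beta m\rceil$ with a small $\beta>0$.
\end{proof}

\section{Existence of a stationary regime}

In this section and the next, we assume (S) and (R). We first solve the Poisson equation for $Q$.

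\begin{lem}\label{poisson}
For every $f\in\cD$ there are $\theta(f)\in[0,1]$ and $V\in\cB$, with $\|V\|\le2N/\ve$ and $|V|\le N/\ve$, such that
\begin{equation}\label{pe}
QV-V=f-\theta(f)\quad\text{on }C.
\end{equation}
\end{lem}

\begin{proof}
For $\lambda\in(0,1)$, put
$$
A_\lambda f=\sum_{n\ge0}\lambda^na_n(f),\qquad W_\lambda f(x)=\sum_{n\ge0}\lambda^n\big(a_n(f)-P^nf(x)\big).
$$
All terms of the second series are non-negative and increasing in $x$. So, as $\lambda\uparrow1$, $W_\lambda f$ increases to an increasing function $Wf$. By \eqref{sum}, $Wf\le N/\ve$ on $C$.

Since $f$ vanishes outside $C$, the function $R=\sum_n\lambda^nP^nf=A_\lambda f-W_\lambda f$ satisfies $R(x)=f(x)+\bE_x[\lambda^\tau R(X_\tau)]$. That is,
$$
(1-\bE_x\lambda^\tau)\,A_\lambda f=f(x)+W_\lambda f(x)-\bE_x[\lambda^\tau W_\lambda f(X_\tau)].
$$
Let $\theta_\lambda=A_\lambda f/A_\lambda\1_C\in[0,1]$, and subtract $\theta_\lambda$ times the same identity for $\1_C$. The left-hand sides cancel. Now let $\lambda\uparrow1$ along a sequence on which $\theta_\lambda$ has a limit $\theta(f)$. By bounded convergence, \eqref{pe} holds with
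$$
V=\min(Wf,N/\ve)-\theta(f)\min(W\1_C,N/\ve).\qedhere
$$
\end{proof}

Next we show that $\nu_n/u_n$ is almost stationary for $Q$. Put
$$
\delta_n=\min_{1\le M\le n}\big(\overline F(M)+M^2\rho_{n-M}\big).
$$
By (R) and Theorem \ref{compress}, $\delta_n\to0$. Also, $\rho_n\le\delta_n$.

\begin{prp}\label{onC}
For $n\ge1$ and $\phi\in\cB$,
\begin{equation}\label{almost}
|\nu_n(Q\phi-\phi)|\le K\|\phi\|\,u_n\delta_n.
\end{equation}
Consequently, for $x\in C$ and $f\in\cD$,
\begin{equation}\label{ratio}
\big|P^nf(x)/u_n-\theta(f)\big|\le K\delta_n.
\end{equation}
\end{prp}

\begin{proof}
Let $M$ attain the minimum in $\delta_n$, and write $\rho=\rho_{n-M}$. We may assume that $M\rho\le1/2$, since otherwise $\delta_n>1/2$ and \eqref{almost} is trivial. Then $u_n\ge(1-\rho)^Mu_{n-M}\ge u_{n-M}/2$.

For $f\in\cD$ we have $\nu_m(f)=b_m(f)$. So, by \eqref{local} and the definition of $\rho$,
$$
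\sup_{f\in\cD}|\nu_{n-k}(f)-\nu_n(f)|\le KM\rho\,u_n,\qquad k\le M.
$$
By parts i) and iii) of Lemma \ref{bv}, it follows that
$$
\sum_{k=1}^M|\nu_{n-k}(Q_k\phi)-\nu_n(Q_k\phi)|\le KM^2\rho\,u_n\|\phi\|.
$$
By part ii), $\sum_{k>M}|\nu_n(Q_k\phi)|\le\overline F(M)\,u_n\|\phi\|$. Let $r=\sum_{k=M+1}^n\nu_{n-k}Q_k$, which is a non-negative measure. The second identity in \eqref{last} now gives
$$
|\nu_n(\phi)-r(\phi)-\nu_n(Q\phi)|\le K\|\phi\|\,u_n\delta_n.
$$
For $\phi=1$ we have $Q\phi=1$, so $r(1)\le Ku_n\delta_n$. Since $|r(\phi)|\le\|\phi\|\,r(1)$, this proves \eqref{almost}.

With $\phi=V$ from Lemma \ref{poisson}, \eqref{almost} reads $|b_n(f)-\theta(f)w_n|\le Ku_n\delta_n$. By \eqref{local}, we may replace $b_n(f)$ by $P^nf(x)$ and $w_n$ by $u_n$.
\end{proof}

Condition (BMC) is needed only to show that $\theta$ is a measure. Completeness results of the following kind go back to \cite{BM}, and the coupling argument is close to one in \cite{KS1}.

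\begin{lem}\label{complete}
Under (BMC), the probability measures on $C$ form a complete space for the metric $\kappa(\mu,\mu')=\sup_{f\in\cD}|\mu(f)-\mu'(f)|$.
\end{lem}

\begin{proof}
By integrating over level sets, it suffices to take the supremum over indicators. It also suffices to consider a sequence with $\kappa(\mu_j,\mu_{j+1})\le2^{-j}$. By Proposition \ref{known} ii) and gluing, there are random variables $Z_j$ with laws $\mu_j$ such that $\bP(Z_j\not\preceq Z_{j+1})\le2^{-j}$. Almost surely, $(Z_j)$ is eventually increasing, and it is bounded by $c$. So it converges to some $Z\in C$, and $\bP(Z_j\not\preceq Z)\le2^{1-j}$. Let $\mu$ be the law of $Z$, and let $D\subset C$ be decreasing. Then $\mu(D)\le\mu_j(D)+2^{1-j}$.

For the opposite bound, take a compact $H\subset D$. The set $H'=\bigcup_{z\in H}C_z$ is closed, decreasing and contained in $D$. As $\mu_l\to\mu$ weakly,
$$
\mu(D)\ge\mu(H')\ge\limsup_l\mu_l(H')\ge\mu_j(H)-2^{1-j}.
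$$
Inner regularity of $\mu_j$ gives $\mu(D)\ge\mu_j(D)-2^{1-j}$.
\end{proof}

\begin{thm}\label{exist}
Assume also (BMC). There is a probability measure $\pi_C$ on $C$ such that $\pi_C(f)=\theta(f)$ for $f\in\cD$ and
\begin{equation}\label{bvconv}
\sup_{\|\phi\|\le1}|\nu_n(\phi)/u_n-\pi_C(\phi)|\to0.
\end{equation}
The measure
\begin{equation}\label{pi}
\pi(\phi)=\sum_{k\ge0}\pi_C(T^k\phi),\qquad\phi\ge0,
\end{equation}
is stationary for $P$, and its restriction to $C$ is $\pi_C$.
\end{thm}

\begin{proof}
By \eqref{local}, $w_n/u_n\to1$. So \eqref{ratio} shows that the probability measures $\nu_n/w_n$ form a Cauchy sequence for $\kappa$. Let $\pi_C$ be the limit. Then \eqref{bvconv} follows from Lemma \ref{bv} iii).

For $\phi\in\cB$, the function $Q\phi$ is, on $C$, the uniform limit of the functions $\sum_{k\le M}Q_k\phi\in\cB$. Hence we may divide \eqref{almost} by $u_n$ and pass to the limit, which gives $\pi_C(Q\phi)=\pi_C(\phi)$. By Proposition \ref{known} i), $\pi_CQ=\pi_C$. Since $P\phi=T\phi+P(\1_C\phi)$, we get for $\phi\ge0$
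$$
\pi(P\phi)=\sum_{k\ge1}\pi_C(T^k\phi)+\pi_C(Q\phi)=\pi(\phi).
$$
Finally, $T\phi=0$ whenever $\phi$ vanishes outside $C$.
\end{proof}

\section{Uniqueness of the stationary regime}

\begin{thm}\label{unique}
Assume (S), (R) and (BMC). Every stationary measure $\pi'$ with $\pi'(C)<\infty$ is $\sigma$-finite, is finite on each set $C_z$, and equals $\pi'(C)\,\pi$.
\end{thm}

\begin{proof}
We have $\pi'(P^m\1_C)=\pi'(C)$ for all $m$, and $\sum_mP^m\1_C>0$ everywhere by (R). So $\pi'$ is $\sigma$-finite. Given $z$, choose $m$ with $P^m(z,C)>0$. By monotonicity,
\begin{equation}\label{Phi}
\1_{C_z}\le\Phi_z:=P^m\1_C/P^m(z,C),
\end{equation}
so $\pi'(C_z)<\infty$.

Let $\pi'_C$ be the restriction of $\pi'$ to $C$. For $\phi\ge0$, stationarity gives $\pi'(\phi)=\pi'_C(\phi)+\pi'(T\phi)$. By iteration,
\begin{equation}\label{minimal}
\pi'(\phi)\ge\sum_{k\ge0}\pi'_C(T^k\phi).
\end{equation}
Replacing $\phi$ by $P(\1_C\phi)$, we get $\pi'_C\ge\pi'_CQ$. The two measures have the same finite mass, so they are equal. Integrating \eqref{pe} then gives $\pi'_C(f)=\pi'(C)\theta(f)$ for $f\in\cD$. Hence $\pi'_C=\pi'(C)\pi_C$ by Proposition \ref{known} i).

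Now \eqref{minimal} says that $\pi'\ge\pi'(C)\pi$. The difference of these two $\sigma$-finite measures integrates each $P^m\1_C$ to zero, so it vanishes.
\end{proof}

\section{Stochastic stability}

We now combine the preceding results. Let $u_\infty=\lim_nu_n$.

\begin{thm}\label{main}
Let $(X_n)$ be a monotone Markov chain on an ordered Polish space, and assume (S), (R) and (BMC).
\begin{itemize}
\item[i)] There is exactly one stationary measure $\pi$ with $\pi(C)=1$. It is $\sigma$-finite, it is finite on every $C_z$, and $\pi(\cE)=1/u_\infty\in[1,\infty]$.
\item[ii)] We have $u_{n+1}/u_n\to1$. For every initial distribution $\mu$ and every $z\in\cE$,
\begin{equation}\label{conv}
\sup_{D\subset C_z,\ D\text{ decreasing}}\Big|\frac{\mu P^n(D)}{u_n}-\pi(D)\Big|\longrightarrow0.
\end{equation}
If $u_\infty>0$, the supremum may be taken over all decreasing sets.
\item[iii)] If $\mu(C)=1$ and $z=c$, the left-hand side of \eqref{conv} is at most $K\delta_n$. It decays polynomially if $\bE_c\tau^\alpha<\infty$ for some $\alpha>0$, and geometrically if $\tau$ has an exponential moment under $\bP_c$.
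\end{itemize}
\end{thm}

\begin{proof}
Proof of i). In view of Theorems \ref{exist} and \ref{unique}, only the total mass remains to be found. We have $1=\pi(P^n\1_C)\le u_n\pi(\cE)$, so $\pi(\cE)\ge1/u_\infty$. If $u_\infty>0$, we apply Fatou's lemma and \eqref{bvconv} to the first identity in \eqref{last} with $\phi=1$. This gives $1\ge u_\infty\pi(\cE)$.

Proof of ii). The first claim is part of Theorem \ref{compress}. Let $\Phi$ be the function $\Phi_z$ from \eqref{Phi} or, if $u_\infty>0$, the constant $1$. In both cases $\Phi\in\cB$ and
\begin{equation}\label{total}
P^n\Phi(c)/u_n\to\pi(\Phi)<\infty.
\end{equation}
In the first case this holds because $w_{n+m}/u_n\to1$, and in the second it holds by i). Let $\mathcal F$ be the class of decreasing $f$ with $0\le f\le\min(1,\Phi)$. It contains the indicators of the sets in question, and $\|f\|\le2$ on $\mathcal F$.

We first start the chain at $c$. By \eqref{last},
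$$
\frac{b_n(f)}{u_n}=\sum_{k=0}^n\frac{u_{n-k}}{u_n}\cdot\frac{\nu_{n-k}(T^kf)}{u_{n-k}}.
$$
By \eqref{bvconv} and Lemma \ref{bv} i), the $k$th term tends to $\pi_C(T^kf)$, uniformly over $\mathcal F$. The same holds for $\Phi$ in place of $f$. By \eqref{total}, the sum of the terms with $k>M$ for $\Phi$ therefore tends to $\sum_{k>M}\pi_C(T^k\Phi)$, which is small for large $M$. These tails dominate the corresponding tails for all $f\in\mathcal F$. Thus
\begin{equation}\label{fromc}
\sup_{f\in\mathcal F}|b_n(f)/u_n-\pi(f)|\to0.
\end{equation}

For a general $\mu$ and $n\ge M$, Lemma \ref{basic} gives
$$
\sum_{j=1}^M\bP_\mu(\tau=j)\,b_{n-j}(f)\le\mu P^nf\le\bE b_{n-G}(f).
$$
Divide by $u_n$. By \eqref{fromc}, the left-hand side tends to $\bP_\mu(\tau\le M)\pi(f)$ uniformly over $\mathcal F$, and $\bP_\mu(\tau\le M)\to1$ as $M\to\infty$. By \eqref{total}, $b_m(f)\le Ku_m$ for all integers $m$ and all $f\in\mathcal F$. So $b_{n-G}(f)/u_n\le Ke^{\gamma G}$ by Lemma \ref{harnack}. By dominated convergence, the right-hand side tends to $\pi(f)$ uniformly over $\mathcal F$.

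Proof of iii). The bound is \eqref{ratio}. For the rates, we use Theorem \ref{compress} and choose $M$ in the definition of $\delta_n$. In the first case we may assume that $\alpha\le1$ and take $M=\lceil n^{\alpha/8}\rceil$. In the second case we take $M=\lceil n/2\rceil$.
\end{proof}

\begin{rem}
If both inequalities in \eqref{BM} hold, then (R) holds and $u_\infty\ge\ve$. So Theorem \ref{main} contains the existence, uniqueness and convergence statements of the Bhattacharya--Majumdar theorem in the form given in \cite{FS}.
\end{rem}

When every level can be exceeded, recurrence is the only alternative to transience. Put $U_n=u_0+\dots+u_n$.

\begin{cor}\label{dich}
Assume (BMC), and assume that (S) holds for every $c\in\cE$, with $N$ and $\ve$ depending on $c$. Then either $\sum_nP^n(x,C_z)<\infty$ for all $x$ and $z$, or Theorem \ref{main} applies for some $c$.
\end{cor}

\begin{proof}
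If the first alternative fails, choose $c$ with $U_n\to\infty$. Fix $x$. Applying \eqref{sum} to $f=\1_C$, with $x$ as the splitting point, we get $\sum_k(u_k-P^k(x,C))<\infty$. On the other hand, the strong Markov property gives $\sum_{k=1}^nP^k(x,C)\le\bP_x(\tau<\infty)\,U_n$. Hence $\bP_x(\tau<\infty)=1$.
\end{proof}

\begin{rem}
By Remark \ref{least}, the corollary covers every monotone chain on $\mathbb R_+^d$ that, started from $0$, exceeds any given vector with positive probability. On the half-line no assumption is needed. The levels that can be reached or exceeded from $0$ form an interval, which the chain does not leave, and the corollary applies on that interval.
\end{rem}

For time averages, the error is bounded by an explicit constant.

\begin{thm}\label{avg}
Under the assumptions of Theorem \ref{main}, let $f\in\cD$. Then
$$
\Big|\sum_{k=0}^nP^kf(x)-\pi(f)\,U_n\Big|\le\frac{3N}{\ve}\qquad\text{for all }x\in C,\ n\ge0.
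$$
For every $x\in\cE$, we have $\sum_{k\le n}f(X_k)\big/\sum_{k\le n}\1_C(X_k)\to\pi(f)$ $\bP_x$-a.s.
\end{thm}

\begin{proof}
Let $x\in C$, and let $Y_0=x,Y_1,\dots$ be the successive positions in $C$. By \eqref{pe},
$$
\sum_{j<J}\big(f(Y_j)-\pi(f)\big)=V(Y_J)-V(Y_0)-\sum_{j<J}\big(V(Y_{j+1})-QV(Y_j)\big).
$$
The last sum is a martingale with bounded increments, for the filtration given by the return times. The number of visits to $C$ up to time $n$ is a bounded stopping time for this filtration. Hence $|\sum_{k\le n}(P^kf(x)-\pi(f)P^k(x,C))|\le2N/\ve$, and \eqref{sum} gives the first claim. The martingale is $o(J)$ a.s., which gives the second claim for $x\in C$. For other $x$, we start at time $\tau$.
\end{proof}

\section{Discussion}

\subsection{Applications}

Our first application holds for every random walk that takes both signs and does not drift to $+\infty$. The results in \cite{LP,AGKV,PS} need regularity of the walk, and in return they identify the order of $u_n$.

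\begin{cor}\label{expfun}
Let $S_n=\xi_1+\dots+\xi_n$ be a random walk with $\bP(\xi_1>0)>0$ and $\liminf S_n=-\infty$ a.s. Put $I_n=\sum_{k=0}^{n-1}e^{S_k}$. For all large $c$,
$$
\frac{\bP(I_n\le t)}{\bP(I_n\le c)}\longrightarrow\pi([0,t]),
$$
uniformly for bounded $t$. Here $\pi$ is the unique stationary measure of the chain $X_{n+1}=e^{\xi_{n+1}}X_n+1$ on $[0,\infty)$ with $\pi([0,c])=1$.
\end{cor}

\begin{proof}
The chain is monotone. If $X_0=0$, then $X_n$ has the law of $I_n$, and $X_n\ge n$ with positive probability. So (S) holds for every $c$, and $u_n=\bP(I_n\le c)$.

To check (R), let $\sigma=\min\{n:S_n<0\}$. Then
$$
X_\sigma\le e^{S_\sigma}X_0+\sum_{k<\sigma}e^{-S_k}.
$$
By the duality lemma \cite[Section XII.2]{Fe}, the last sum has expectation $\sum_{j\ge0}(\bE e^{-H})^j$. Here $H$ is the first weak ascending ladder height, with $H=\infty$ if there is none. This expectation is finite because $\bP(H>0)>0$. As $\bE e^{S_\sigma}<1$, we get $\bE_xX_\sigma\le x-1$ for all $x>c$, provided $c$ is large. Foster's criterion, applied along the descending ladder epochs, gives (R).
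\end{proof}

\begin{exa}
Let $X_{n+1}=A_nX_n+B_n$ on $\mathbb R_+^d$, with i.i.d.\ pairs of non-negative matrices and vectors. For zero Lyapunov exponent, recurrence is proved in \cite{BPP} under positivity and moment assumptions. Whenever the chain is recurrent and can exceed every vector, Corollary \ref{dich} and inclusion--exclusion give
$$
\bP_x(X_n\in B)/u_n\to\pi(B)
$$
for every $x$ and every bounded box $B=\prod_i(s_i,t_i]$. The same holds if the affine maps are replaced by arbitrary i.i.d.\ increasing maps, which may be discontinuous.
\end{exa}

\begin{exa}
Markov-modulated chains are named in \cite{FS} as a direction for further work; see \cite{FSTW} for the positive recurrent case. Let $(E_n)$ be an irreducible aperiodic chain on a finite set. Let $X_{n+1}=h(E_n,X_n,\xi_n)\in\mathbb R_+^d$, where $h$ is increasing in its second argument and $(\xi_n)$ is i.i.d.\ and independent of $(E_n)$. Write $(e,x)\preceq(e',x')$ if $e=e'$ and $x\le x'$. Then $(E_n,X_n)$ is monotone and (BMC) holds.

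Condition (S) holds for $c=(e_0,x_0)$ as soon as the chain can get above $c$ from $(e_0,0)$. Indeed, $e_0$ is reached in a fixed number of steps from every state with probability bounded below. So Theorem \ref{main} applies whenever $C$ is visited a.s.\ from every state.
\end{exa}

\subsection{The role of the conditions}

The first example shows that monotonicity and recurrence alone do not give a local limit theorem, even on $\mathbb Z$. In it, every level can be exceeded from every state, and only the uniformity in (S) fails.

\begin{exa}
Let $X_{n+1}=h(X_n,\xi_{n+1})$ on $\mathbb Z$, where the $\xi_n$ are i.i.d.\ with law $\lambda$ and
$$
h(x,t)=\begin{cases}\max(x-1,t),&x>0,\\ t,&x=0,\\ \min(x+1,t),&x<0.\end{cases}
$$
The function $h$ is increasing in $x$. We construct $\lambda$ in stages, always keeping $\lambda(0)>1/2$.

Suppose that the current law is supported in $[-s,s]$. Fix a small $\beta>0$ and then a large integer $n$. Move mass $\beta$ from $0$ to $-n-1$, and mass $n^{-2}$ from $0$ to $n$. Let $X_0=0$.

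If $X_n=0$, the chain has stayed in $[-s,s]$ up to time $n$, since there is no time to return from $n$ or from $-n-1$. So the sequence $\xi_1,\dots,\xi_n$ contains no run of $s$ zeros followed by $-n-1$. Hence
$$
P^n(0,0)\le(1-2^{-s}\beta)^{\lfloor n/(s+1)\rfloor}.
$$
On the other hand, $X_n=1$ if $\xi_1=n$, none of $\xi_2,\dots,\xi_n$ equals $n$, and the last $s$ of them are zero. Hence $P^n(0,1)\ge2^{-s-1}n^{-2}$.

At stage $j$, we choose $n$ so large that $P^n(0,1)>jP^n(0,0)$. The chain now lives on a finite set and returns to $0$, so $\sum_{k\le m}P^k(0,0)>j$ for some $m$. Both inequalities involve finitely many steps, so they persist if all later changes are small enough.

The limiting law gives a monotone, irreducible, aperiodic and recurrent chain on $\mathbb Z$. Its stationary measure is unique up to a factor and gives positive finite mass to each point, but $P^n(0,1)/P^n(0,0)$ is unbounded.
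\end{exa}

\begin{exa}
Condition (R) cannot be dropped. Let the chain on $\mathbb N_0$ move from $x$ to $0$ with probability $q_x$, and to $x+1$ otherwise. Let $q_x\in(0,1)$ be decreasing and summable. The chain is monotone, and (S) and (BMC) hold. A stationary measure with $\pi(0)<\infty$ would satisfy $\pi(0)=\pi(0)\big(1-\prod_x(1-q_x)\big)$, so it is zero.
\end{exa}

\begin{exa}
Condition (BMC) cannot be dropped. Let $\cE$ be the dyadic rationals in $[0,1)$, with the discrete metric and the usual order. Let $X_{n+1}=(X_n+\xi_{n+1})/2$, with fair i.i.d.\ bits $\xi_n$. Conditions (S) and (R) hold with $c=1/2$. A stationary measure with $\pi(C)=1$ would be finite, since $P\1_C\ge1/2$. But the only stationary distribution of this recursion on $[0,1]$ is Lebesgue measure, which gives no mass to $\cE$. The ratios in \eqref{ratio} still converge.
\end{exa}

\section{Generalisations}

Theorem \ref{main} reduces the local behaviour of the chain to the sequence $(u_n)$. It does not determine that sequence, which depends on the model, and we do not claim that the rates in part iii) are sharp.

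Our results do not cover chains that are null recurrent in both directions. The first example of Section 7.2 shows that the local limit theorem then needs a further hypothesis. Uniqueness can fail too, as a lattice random walk viewed on $\mathbb R$ shows. For homeomorphisms of the line, uniqueness is studied in \cite{BBS}; we know of no general counterpart for partial orders. We also leave open whether \eqref{LLT} has an analogue for recursions with a general stationary ergodic driving sequence.

\end{document}
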